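# Precision Electroweak and Dark Matter Signals of Heavy Leptons: a Sharp Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vector-like lepton doublet that mixes with a Majorana singlet shifts the $T$ parameter and supplies a dark matter candidate. Numerical scans have found that a sizable shift comes with a signal in direct detection. We turn this observation into an inequality: the one-loop $|\Delta T|$ is bounded by the coupling of the lightest state to the $Z$, with the best possible constant. The bound holds for all masses, Yukawa couplings and CP phases, and does not use the relic abundance. It gives a floor on the spin-dependent cross section and, with the LZ limit, a ceiling on $\Delta T$ that is independent of the dark matter mass.

## 1. Introduction

The LHC has found a Higgs boson at 125 GeV, and precision electroweak data agree with that mass. New electroweak states must therefore have small effects on the gauge boson propagators. The next electron–positron collider would look for such effects with a precision on $T$ of about 0.01. If the new states include the dark matter, underground detectors probe them too, and one would like to know exactly how the two searches constrain each other.

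A minimal setting for this question adds one vector-like fermion doublet and one Majorana singlet [1–3]. Enberg, Fox, Hall, Papaioannou and Papucci [1] used it to realize improved naturalness [4], where a heavy Higgs is compensated by $\Delta T\in[0.15,0.35]$. They sampled about $10^4$ CP-conserving points with such a $\Delta T$ and the thermal abundance, and concluded that direct detection could test all of them. They also noticed that, for a heavy doublet, $\Delta T$ and the $Z$ coupling of the dark matter are governed by the same combination of Yukawa couplings.

The model has been studied extensively since [5–8]. The closest work to ours is Ref. [9], which considers the $\rho$ parameter together with $Z$-mediated dark matter where the Higgs coupling vanishes. Numerical comparisons of the oblique parameters with direct detection appear in Refs. [10–13]. In particular, the scan of Ref. [12] found no viable point that reproduces the CDF $W$ mass, and identified spin-dependent scattering as an obstruction. The qualitative tension is thus known. However, the model has blind spots, degeneracies and a CP phase, and neither a scan nor an expansion in the mixing can exclude a cancellation. We know of no relation in the literature that holds throughout parameter space.

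In this paper we derive one. Let $\lambda,\lambda'$ be the Yukawa couplings, $\delta=\big||\lambda|^2-|\lambda'|^2\big|$, and $v=174$ GeV. Let $m_\chi$ and $V_{11}$ be the mass and $Z$ coupling of the lightest state. Then

$$
\boxed{\;\alpha_{\rm em}|\Delta T|\;\le\;\frac{\delta\,|V_{11}|}{24\pi^2}\left(1+\frac{2m_\chi^2|V_{11}|}{\delta v^2}\right)^{-1}\;}\tag{1.1}
$$

Here $\Delta T$ is the full one-loop result and $V_{11}$ is the tree-level coupling, both to all orders in the mixing. The constant $1/24\pi^2$ cannot be lowered for any $\delta$ and $m_\chi$. It is the coefficient of the familiar heavy-doublet limit. The new statement is that no other region of parameter space exceeds it, for either sign of $\Delta T$.

## 2. A model with heavy leptons

The new Weyl fermions are doublets $L=(\nu,E)$ and $L^c=(E^c,\nu^c)$ and a singlet $N$, all odd under a $Z_2$ symmetry. Their interactions are

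$$
-\Delta\mathcal L=\lambda LHN+\lambda' L^c\tilde HN+M_LLL^c+\tfrac12M_NN^2+\text{h.c.}\tag{2.1}
$$

We take $M_L>0$, which is the mass of the charged lepton, and allow $\lambda,\lambda',M_N$ to be complex. In the basis $(N,\nu,\nu^c)$ the neutral mass matrix is

$$
\mathcal M=\begin{pmatrix}M_N&\lambda v&\lambda'v\\ \lambda v&0&M_L\\ \lambda'v&M_L&0\end{pmatrix}.\tag{2.2}
$$

The masses are $0\le m_1\le m_2\le m_3$. The corresponding unit vectors $n_i=(\vartheta_i,\alpha_i,\beta_i)^T$ satisfy $\mathcal Mn_i=m_in_i^*$. The dark matter particle $\chi$ has mass $m_\chi=m_1$ and, up to a sign convention, the coupling

$$
\mathcal L\supset\frac{g}{4c_W}V_{11}\,\bar\chi\gamma^\mu\gamma_5\chi\,Z_\mu,\qquad V_{11}=|\alpha_1|^2-|\beta_1|^2 .\tag{2.3}
$$

For $\delta=0$ custodial symmetry gives $\Delta T=0$, so we assume $\delta>0$.

### 2.1 Masses and the $Z$ coupling

Define

$$
y^2=|\lambda|^2+|\lambda'|^2,\qquad K^2=M_L^2+y^2v^2,\qquad f(x)=M_N(x+M_L^2)-2\lambda\lambda'v^2M_L .
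$$

We need five properties of the spectrum, all derived in Appendix A. For real $x$, the characteristic polynomial is

$$
P(x)\equiv\prod_i(x+m_i^2)=x(x+K^2)^2+|f(x)|^2 .\tag{2.4}
$$

The masses are ordered as

$$
m_1<M_L<m_2\le K\le m_3 .\tag{2.5}
$$

The $Z$ coupling is

$$
|V_{11}|=\frac{\delta v^2}{p},\qquad p\equiv\frac{(m_2^2-m_1^2)(m_3^2-m_1^2)}{K^2-m_1^2}.\tag{2.6}
$$

The quantity $p$ lies in a window fixed by the neutral masses,

$$
(m_2-m_1)(m_3+m_1)\le p\le(m_2+m_1)(m_3-m_1),\tag{2.7}
$$

and sits at one of its ends when CP is conserved. Finally,

$$
P(x)\ge(x+m_1^2)(x+m_1^2+p)(x+K^2)\qquad(x\ge0).\tag{2.8}
$$

## 3. Electroweak bounds on the model

We first reduce $\Delta T$ to a single integral, and then compare that integral with $V_{11}$.

### 3.1 The $T$ parameter

The $T$ parameter [14] is usually written as a double sum over mass eigenstates [3, 11], whose terms diverge separately and cancel in the custodial limit. The cancellation can be made explicit by integrating out the doublet in a constant gauge field. This is done in Appendix B, with the exact result

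$$
\alpha_{\rm em}\Delta T=\frac{\delta^2v^2}{64\pi^2}\,I,\qquad I=\int_0^\infty dx\,\frac{s\,(6s-3-t^2)}{(x+K^2)^2},\tag{3.1}
$$

where

$$
s(x)=\frac{x(x+K^2)^2}{P(x)},\qquad t(x)=\frac{x-M_L^2}{x+M_L^2}.\tag{3.2}
$$

Note that $t^2\le1$, and that $0\le s\le1$ by (2.4). The singlet mass and the CP phase enter only through $s$.

Two checks can be done by hand.

- For $M_L,M_N,\lambda'\to0$ we have $s=t=1$, so $\alpha_{\rm em}\Delta T=|\lambda|^2/32\pi^2$. This is Veltman's result for a chiral doublet [15].
- In arbitrary mass units, take $M_L=1$, $M_N=0.6$, $y^2v^2=3$ and $2\lambda\lambda'v^2=-1.8$ with real couplings. Both (3.1) and the eigenstate sum of Ref. [3] give $32\pi^2v^2\alpha_{\rm em}\Delta T=1.108$.

### 3.2 The bound

Introduce

$$
\bar m^2\equiv p+2m_1^2=\frac{\delta v^2}{|V_{11}|}+2m_\chi^2 .
$$

By (3.1), the inequality (1.1) is equivalent to

$$
|I|\le\frac{8}{3\bar m^2}.\tag{3.3}
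$$

Consider first the upper bound on $I$. Since $s\le1$,

$$
6s-3-t^2=s(3-t^2)-(1-s)(3+t^2)\le s(3-t^2).
$$

Next, (2.8) gives

$$
\frac{s}{x+K^2}\le\frac{x}{(x+m_1^2)(x+m_1^2+p)}\le\frac1{x+\bar m^2}.
$$

Combining the two,

$$
I\le\int_0^\infty\frac{(3-t^2)\,dx}{(x+\bar m^2)^2}
=\frac2{\bar m^2}+\int_0^\infty\frac{4M_L^2\,x\,dx}{(x+M_L^2)^2(x+\bar m^2)^2}.\tag{3.4}
$$

In the last integral we use $(x+M_L^2)(x+\bar m^2)\ge(x+M_L\bar m)^2$ and $\int_0^\infty x\,dx/(x+c)^4=1/(6c^2)$. It is therefore at most $2/(3\bar m^2)$, and $I\le8/(3\bar m^2)$.

A heavy Majorana singlet can make $\Delta T$ negative [11], as heavy Majorana neutrinos do [16]. The lower bound on $I$ therefore needs its own argument. In Appendix C we show that

$$
-I\le\frac{8}{3(m_1+m_2)m_3}.\tag{3.5}
$$

The upper end of (2.7) gives

$$
\bar m^2\le(m_1+m_2)m_3-m_1(m_2-m_1)\le(m_1+m_2)m_3 .
$$

Hence $-I\le8/(3\bar m^2)$, which completes the proof of (1.1).

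### 3.3 General properties of the bound

The constant in (1.1) is optimal even when the spin-independent signal vanishes. Take real parameters with $M_N=m<M_L$ on the Higgs blind spot [5], $2\lambda\lambda'M_L=-y^2m$. Then $f=m(x+K^2)$, and

$$
P=(x+m^2)(x+K^2)^2,\qquad s=\frac{x}{x+m^2},\qquad\bar m^2=K^2+m^2 .\tag{3.6}
$$

The dark matter mass is $m$ for every $v$, so its Higgs coupling is zero. Any $\delta$ is obtained by choosing $y^2=\delta/\sqrt{1-m^2/M_L^2}$.

Now let $M_L\to\infty$ at fixed $\delta$ and $m$. Rescaling $x$ by $K^2$, dominated convergence gives

$$
\bar m^2I\to\int_0^\infty\frac{dx}{(x+1)^2}\left[3-\frac{(x-1)^2}{(x+1)^2}\right]=\frac83 .
$$

The ratio of the two sides of (1.1) thus tends to one.

At finite $r=m^2/K^2$ on the same family, with weak mixing $M_L/K\to1$, the integral is elementary:

$$
K^2I\to\frac{8+6r-48r^2+34r^3+12r(2-2r-r^2)\ln r}{3(1-r)^4}.\tag{3.7}
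$$

We use this expression in Section 4.

The bound is also informative at large mixing. Table 1 compares it with the four benchmark points of Ref. [1]. Here and below $\alpha_{\rm em}=1/128$.

| Benchmark | $\delta$ | $m_\chi$ (GeV) | $\lvert V_{11}\rvert$ | $\Delta T$ from [1] | Bound (1.1) |
|---|---|---|---|---|---|
| Higgs width | 2.24 | 65 | 0.21 | 0.20 | 0.25 |
| One lepton | 2.16 | 78 | 0.33 | 0.26 | 0.37 |
| Two leptons | 2.53 | 83 | 0.33 | 0.17 | 0.43 |
| Three leptons | 1.32 | 78 | 0.32 | 0.16 | 0.21 |

*Table 1: The coupling $V_{11}$ is obtained from (2.6) and the masses listed in Ref. [1].*

### 3.4 Additional doublets

Part of the result extends to any number of doublets. Let them have diagonal masses $M_a>m_\chi$, and suppose that all $\delta_a=|\lambda_a|^2-|\lambda_a'|^2$ are non-negative. Put

$$
t_a=\frac{x-M_a^2}{x+M_a^2},\qquad F=\sum_a\frac{\delta_a}{x+M_a^2},\qquad F_\parallel=\sum_a\frac{\delta_at_a}{x+M_a^2}.
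$$

The doublets contribute additively to the singlet kernel of Appendix B, so the same calculation gives

$$
\alpha_{\rm em}\Delta T=\frac{v^2}{64\pi^2}\int_0^\infty dx\,\frac{s}{Z^2}\Big[(6s-3)F^2-F_\parallel^2\Big],
$$

with $0\le s\le1$ and $Z\ge1$. Since $|F_\parallel|\le F$, the integrand is at most $3F^2-F_\parallel^2$.

Write $\Pi=(x+M_a^2)(x+M_b^2)$ and $c=M_aM_b$. The coefficient of $\delta_a\delta_b$ in $3F^2-F_\parallel^2$ is

$$
\frac{3-t_at_b}{\Pi}=\frac4\Pi-\frac{2(x^2+c^2)}{\Pi^2}.
$$

This decreases with $\Pi$ on the allowed range $\Pi\ge(x+c)^2$. Its integral is therefore at most its value for equal masses, $8/(3c)$.

Applying (A.2) to each doublet gives

$$
|V_{11}|=|\vartheta_1|^2\sum_a\frac{\delta_av^2}{M_a^2-m_\chi^2}\ge|\vartheta_1|^2\sum_a\frac{\delta_av^2}{M_a^2}.
$$

The Cauchy–Schwarz inequality then yields

$$
\alpha_{\rm em}\Delta T\le\frac{v^2}{24\pi^2}\Big(\sum_a\frac{\delta_a}{M_a}\Big)^2\le\frac{|V_{11}|\sum_a\delta_a}{24\pi^2|\vartheta_1|^2}.\tag{3.8}
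$$

For singlet-like dark matter, a positive $\Delta T$ is thus bounded with the same constant. Some condition of this kind is unavoidable, since an extra, nearly decoupled light state could be the dark matter while heavier states shift $T$.

## 4. Direct detection of dark matter

### Spin-dependent interaction

Exchange of a $Z$ with the coupling (2.3) gives the standard cross section [17]

$$
\sigma^n=\frac6\pi G_F^2\mu_n^2a_n^2V_{11}^2=2.75\times10^{-38}\,V_{11}^2\Big(\frac{\mu_n}{m_n}\Big)^2\,\text{cm}^2 .\tag{4.1}
$$

Here $\mu_n$ is the reduced mass, and $a_n=\sum_qT_3^q\Delta q^{(n)}=-0.555$ is the value used in Ref. [1]. Our vertex agrees with Refs. [6, 11]. It gives one quarter of the coefficient printed in Ref. [1], and hence a weaker floor.

As in Ref. [1], we restrict to $m_\chi\ge45$ GeV. Then (1.1) implies

$$
\sigma^n\ge9\times10^{-38}\Big(\frac{\Delta T}{\delta}\Big)^2\,\text{cm}^2 .\tag{4.2}
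$$

For the range $\Delta T\ge0.15$ and $|\lambda|,|\lambda'|<3$ considered there, the floor is $2.5\times10^{-41}\,\text{cm}^2$. It applies for every CP phase, every Higgs mass and every production history.

### Experimental searches

The LZ limit at 40 GeV is $\sigma^n<3.75\times10^{-43}\,\text{cm}^2$ (Ref. [18], as quoted in [19]). At fixed $V_{11}$, the rate in any recoil bin is $1/m_\chi$ times a halo integral that increases with $m_\chi$. A conservative continuation to larger masses is therefore

$$
V_{11}^2\le V_*^2\,\frac{m_\chi}{\text{TeV}},\qquad V_*=0.019 .\tag{4.3}
$$

We treat (4.3) as an experimental input. It is not a likelihood recast, and it neglects the proton coupling and the nuclear and halo uncertainties. It also assumes that $\chi$ is all of the dark matter. For a fraction $\xi$, replace $V_*$ by $V_*/\sqrt\xi$.

With masses in TeV, (1.1) and (4.3) give

$$
\frac1{24\pi^2\alpha_{\rm em}|\Delta T|}\ge\frac1{\delta V_*\sqrt{m_\chi}}+\frac{2m_\chi^2}{\delta^2v^2}.
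$$

Light dark matter is constrained by the first term and heavy dark matter by the second. The sum is smallest at $m_\chi^{5/2}=\delta v^2/(8V_*)$, where it equals $5/4$ of the first term. For all $m_\chi\ge45$ GeV we obtain

$$
|\Delta T|\le0.006\;\delta^{6/5}\Big(\frac{V_*}{0.019}\Big)^{4/5}.\tag{4.4}
$$

The ceiling is $0.006$, $0.032$ and $0.084$ for $\delta=1$, $4$ and $9$. The whole $\Delta T$ window of Ref. [1] is therefore closed, including the complex and non-thermal cases that it did not consider. Even at $\delta=9$, reopening it would require a cross section limit about four times weaker than (4.3).

Little is lost in (4.4). At the minimizing mass $p=8m_\chi^2$, which on the blind spot (3.6) means $r=1/9$. There (3.7) gives $K^2I\simeq1.57$, against $2.40$ from (3.3). Points that obey (4.3) and have no tree-level spin-independent scattering thus reach about 65% of the ceiling.

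## 5. Prospects for colliders

Present data allow roughly $|\Delta T|<0.06$ [13], so (4.4) is the stronger constraint for $\delta\lesssim7$. For the CEPC, Ref. [11] projects a best precision of $\sigma_T\simeq0.007$ in a fit with $U=0$. By (4.4), a $2\sigma$ shift of $T$ from this model requires $\delta\gtrsim2$.

The Yukawa couplings can also be traded for the spectrum. Using $\bar m^2\ge p$, $\delta v^2=p|V_{11}|$ and (2.7),

$$
\alpha_{\rm em}|\Delta T|\le\frac{V_{11}^2\,(m_1+m_2)(m_3-m_1)}{24\pi^2v^2}.\tag{5.1}
$$

Now insert (4.3), and use $m_2\le m_3$ and $m_1(m_3^2-m_1^2)\le2m_3^3/(3\sqrt3)$. This gives

$$
|\Delta T|\le0.0025\Big(\frac{m_3}{\text{TeV}}\Big)^3\Big(\frac{V_*}{0.019}\Big)^2 ,\tag{5.2}
$$

with no assumption on the couplings. If all the new leptons lie below 1 TeV, their contribution to $T$ is smaller than the projected precision. Conversely, a shift of $0.014$ requires a state above 1.7 TeV.

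## 6. Conclusions

In the singlet–doublet model, a contribution to $T$ cannot be hidden from spin-dependent scattering. The inequality (1.1) establishes this over the entire complex parameter space, with an optimal constant. It replaces the sampled link between precision data and direct detection by the floor (4.2). With current data it gives the ceilings (4.4) and (5.2).

The result has three limitations. First, it relates a one-loop quantity to a tree-level one, and higher orders may matter for the largest couplings quoted. Second, the constant is optimal for $|\Delta T|$, but we do not claim that it is optimal for negative $\Delta T$ alone, or that the mass correction is optimal. Third, it does not constrain $S$. In the custodial limit both tree-level cross sections can vanish while $S$ does not [11], so precision measurements retain an independent role there.

## Appendix A. The neutral mass matrix

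**Characteristic polynomial.** The coefficients of $\det(x+\mathcal M^\dagger\mathcal M)$ are the sums of the squared moduli of the $1\times1$, $2\times2$ and $3\times3$ minors of $\mathcal M$. These sums are

$$
2K^2+|M_N|^2,\qquad K^4+2\,\text{Re}\,[M_N^*f(0)],\qquad|f(0)|^2,
$$

which is (2.4).

**Ordering.** The $(\nu,\nu^c)$ block of $\mathcal M^\dagger\mathcal M$ has eigenvalues $M_L^2$ and $K^2$. Cauchy interlacing gives $m_1\le M_L\le m_2\le K\le m_3$. Setting $x=-M_L^2$ in (2.4) gives

$$
(M_L^2-m_1^2)(m_2^2-M_L^2)(m_3^2-M_L^2)=\delta^2v^4M_L^2>0,\tag{A.1}
$$

so the first two inequalities are strict. This is (2.5).

**The $Z$ coupling.** The last two rows of $\mathcal Mn_1=m_1n_1^*$ read

$$
\lambda v\vartheta_1=m_1\alpha_1^*-M_L\beta_1,\qquad\lambda'v\vartheta_1=m_1\beta_1^*-M_L\alpha_1 .
$$

When their squared moduli are subtracted, the cross terms cancel:

$$
(|\lambda|^2-|\lambda'|^2)\,v^2|\vartheta_1|^2=-(M_L^2-m_1^2)\,V_{11}.\tag{A.2}
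$$

Cramer's rule for the $NN$ element of $(x+\mathcal M^\dagger\mathcal M)^{-1}$ gives

$$
\sum_i\frac{|\vartheta_i|^2}{x+m_i^2}=\frac{(x+M_L^2)(x+K^2)}{P(x)} .
$$

The residue at $x=-m_1^2$ is $|\vartheta_1|^2=(M_L^2-m_1^2)/p$. Together with (A.2) this gives (2.6).

**The bound on $P$.** Let $X=x+m_1^2$, $a_j=m_j^2-m_1^2$ and $q=K^2-m_1^2$. Then $pq=a_2a_3$ and $0<a_2\le q\le a_3$. It follows that

$$
(X+a_2)(X+a_3)-(X+p)(X+q)=X\,\frac{(q-a_2)(a_3-q)}{q}\ge0 .
$$

Multiplying by $X$ gives (2.8).

**The window.** If $m_2=m_3$, then $p=a_2$ equals both ends of (2.7). Otherwise write $p=a_2+w(a_3-a_2)$, where

$$
w=\frac{a_2(a_3-q)}{q(a_3-a_2)},\qquad1-w=\frac{a_3(q-a_2)}{q(a_3-a_2)} .
$$

Put $f_i=f(-m_i^2)$. Since $P(-m_i^2)=0$, we have $|f_i|=m_i|K^2-m_i^2|$. Since $f$ is affine,

$$
(a_3-a_2)f_1-a_3f_2+a_2f_3=0 .
$$

After division by $q(a_3-a_2)$, the three terms have moduli $m_1$, $(1-w)m_2$ and $wm_3$. They form a triangle in the complex plane, and two of the triangle inequalities give

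$$
\frac{m_2-m_1}{m_2+m_3}\le w\le\frac{m_2+m_1}{m_2+m_3}.
$$

Substituting into $p=a_2+w(a_3-a_2)$ gives (2.7). For real parameters the triangle is flat. Since $m_1<(1-w)m_2+wm_3$, one of these two inequalities is then an equality.

## Appendix B. The vacuum polarization

We work in Euclidean space with a constant background $W^b_\mu$, and set $a_\mu=gW^b_\mu/2$. The tree-level potential is $v^2a^2$. Let $U_b(a)$ be the one-loop potential for the isospin direction $b$. Since electromagnetism is unbroken, the hypercharge field is not needed, and

$$
\alpha_{\rm em}\Delta T=\lim_{a\to0}\frac{U_1-U_3}{v^2a^2}.\tag{B.1}
$$

Combine $L$ and $L^{c\dagger}$ into a Dirac doublet $\Psi$, and write $N$ as a Majorana spinor. The mixing term is $v(\bar N\Gamma\Psi^0+\bar\Psi^0\bar\Gamma N)$, with

$$
\Gamma=\lambda P_L+\lambda'^*P_R,\qquad\bar\Gamma=\lambda^*P_R+\lambda'P_L .
$$

The free doublet propagator is $D(k)=-i\gamma\cdot\phi(k)+h(k)$, where

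$$
\phi_\mu=\frac{k_\mu}{k^2+M_L^2},\qquad h=\frac{M_L}{k^2+M_L^2}.
$$

Integrating out $\Psi$ gives a determinant that is independent of $b$. It also gives the term $-v^2\bar N\Gamma D_{00}\bar\Gamma N$, where $D_{00}$ is the propagator of $\Psi^0$ in the background. Because $\Psi^0$ is an eigenstate of $\sigma^3$ and an equal superposition of the eigenstates of $\sigma^1$,

$$
D_{00}=D(k+a)\quad(b=3),\qquad D_{00}=\tfrac12\big[D(k+a)+D(k-a)\big]\quad(b=1).
$$

We write the singlet action as $\frac12\bar N\mathcal K_bN$ and symmetrize the kernel under charge conjugation. With $\phi_\pm=\phi(k\pm a)$ and $h_\pm=h(k\pm a)$, the result is

$$
\begin{aligned}
\mathcal K_1&=i\gamma\cdot\Big[k+\tfrac12y^2v^2(\phi_++\phi_-)\Big]+\mathcal BP_L+\mathcal B^*P_R,\qquad\mathcal B=M_N-\lambda\lambda'v^2(h_++h_-),\\
\mathcal K_3&=\mathcal K_1+\mathcal O,\qquad\mathcal O=\pm\tfrac i2\,\delta v^2\,\gamma\cdot(\phi_+-\phi_-)\,\gamma_5 .
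\end{aligned}\tag{B.2}
$$

The sign of $\mathcal O$ is that of $|\lambda|^2-|\lambda'|^2$, and drops out below. The kernel $\mathcal K_1$ is even in $a$, and $\mathcal O$ is odd.

Set $x=k^2$. To first order $\mathcal O=\pm i\delta v^2(\gamma\cdot u)\gamma_5$, where $u=(a\cdot\partial_k)\phi$. Its components perpendicular and parallel to $k$ are

$$
u_\perp=\frac{a_\perp}{x+M_L^2},\qquad u_\parallel=-\frac{t\,a_\parallel}{x+M_L^2}.
$$

At $a=0$ the singlet propagator is

$$
G=\frac{-iZ\,\gamma\cdot k+B^*P_L+BP_R}{Q},\qquad Z=\frac{x+K^2}{x+M_L^2},\quad B=\frac{f(x)}{x+M_L^2},\quad Q=xZ^2+|B|^2 .
$$

By (2.4), $Q=P/(x+M_L^2)^2$ and $xZ^2/Q=s$.

Up to the common determinant, $U_b=-\frac12\int\frac{d^4k}{(2\pi)^4}\text{Tr}\ln\mathcal K_b$. We use a gauge-invariant regulator and subtract the integrands. The term linear in $\mathcal O$ is odd in $a$, and its first-order part vanishes because $\text{Tr}[G(\gamma\cdot u)\gamma_5]=0$. At order $a^2$ there remains the convergent integral

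$$
U_1-U_3=-\frac14\int\frac{d^4k}{(2\pi)^4}\text{Tr}[G\mathcal OG\mathcal O]
=\delta^2v^4\int\frac{d^4k}{(2\pi)^4}\,\frac{u_\perp^2(xZ^2-|B|^2)-u_\parallel^2Q}{Q^2}.\tag{B.3}
$$

The angular average replaces $a_\perp^2$ by $3a^2/4$ and $a_\parallel^2$ by $a^2/4$, and the measure becomes $x\,dx/16\pi^2$. Finally,

$$
xZ^2-|B|^2=(2s-1)Q,\qquad\frac{x}{(x+M_L^2)^2Q}=\frac{s}{(x+K^2)^2}.
$$

Inserting these into (B.3) and (B.1) gives (3.1).

## Appendix C. Negative $\Delta T$

Use units with $m_3=1$, and put $b=m_1^2+m_2^2>0$. Since $m_1+m_2\le\sqrt{2b}$, it suffices for (3.5) to prove $-\sqrt{2b}\,I\le8/3$.

The ordering (2.5) gives $s\ge x/(x+1)$. Using also $t^2\le1$,

$$
-I\le\int_0^\infty\frac{x\,(4-6s)}{P}\,dx\le\int_0^\infty\rho(x)\,\frac{4-2x}{(x+b)(x+1)^2}\,dx,
$$

where

$$
\rho(x)=1-\frac{m_1^2m_2^2}{(x+m_1^2)(x+m_2^2)}.
$$

The function $\rho$ is non-decreasing and lies in $[0,1]$. The factor multiplying it is positive for $x<2$ and negative for $x>2$. Replacing $\rho(x)$ by $\rho(2)$ can therefore only increase the integral, so

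$$
-I\le\max\{J(b),0\},\qquad
J(b)=\int_0^\infty\frac{(4-2x)\,dx}{(x+b)(x+1)^2}=\frac{4+2b}{(1-b)^2}\ln\frac1b-\frac6{1-b}.\tag{C.1}
$$

**The case $b\ge1$.** The same argument, with the non-decreasing weight $(x+1)/(x+b)$, gives $J(b)\le3J(1)/(2+b)$. Since $J(1)=1$, we have $\sqrt{2b}\,J\le3\sqrt{2b}/(2+b)\le3/2$.

**The case $b<1$.** Put $b=c^3$ and use Karamata's bound on the logarithm,

$$
\ln\frac1b\le\frac{(1-c^3)(1+c)}{c+c^3}.
$$

To verify it, note that the right side minus the left vanishes at $c=1$ and has derivative $-(1-c)^4(1+c+c^2)/(c+c^3)^2\le0$. Substituting into (C.1),

$$
\sqrt{2b}\,J(b)\le\frac{\sqrt{2c}\,(4-2c)}{1+c^2}.
$$

The right side is below $8/3$ exactly when $9c(2-c)^2<8(1+c^2)^2$. This holds because

$$
8(1+c^2)^2-9c(2-c)^2=c^2(8c^2-9c+3)+(49c^2-36c+8),
$$

and both quadratics have negative discriminant. This proves (3.5).

## References

1. R. Enberg, P. J. Fox, L. J. Hall, A. Y. Papaioannou and M. Papucci, *LHC and dark matter signals of improved naturalness*, arXiv:0706.0918.
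2. R. Mahbubani and L. Senatore, *The minimal model for dark matter and unification*, hep-ph/0510064.
3. F. D'Eramo, *Dark matter and Higgs boson physics*, arXiv:0705.4493.
4. R. Barbieri, L. J. Hall and V. S. Rychkov, *Improved naturalness with a heavy Higgs*, hep-ph/0603188.
5. T. Cohen, J. Kearney, A. Pierce and D. Tucker-Smith, *Singlet-doublet dark matter*, arXiv:1109.2604.
6. L. Calibbi, A. Mariotti and P. Tziveloglou, *Singlet-doublet model: dark matter searches and LHC constraints*, arXiv:1505.03867.
7. K. Fraser, A. Parikh and W. L. Xu, *A closer look at CP-violating Higgs portal dark matter as a candidate for the GCE*, arXiv:2010.15129.
8. P. N. Bhattiprolu, E. Petrosky and A. Pierce, *Singlet-doublet dark matter revisited*, arXiv:2505.11607.
9. J. Kearney, N. Orlofsky and A. Pierce, *Z boson mediated dark matter beyond the effective theory*, arXiv:1611.05048.
10. S. Banerjee, S. Matsumoto, K. Mukaida and Y.-L. S. Tsai, *WIMP dark matter in a well-tempered regime*, arXiv:1603.07387.
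11. C. Cai, Z.-H. Yu and H.-H. Zhang, *CEPC precision of electroweak oblique parameters and weakly interacting dark matter: the fermionic case*, arXiv:1611.02186.
12. J.-W. Wang, X.-J. Bi, P.-F. Yin and Z.-H. Yu, *Electroweak dark matter model accounting for the CDF W-mass anomaly*, arXiv:2205.00783.
13. *A new connection between WIMP dark matter and the hierarchy problem*, arXiv:2512.04158.
14. M. E. Peskin and T. Takeuchi, Phys. Rev. D **46** (1992) 381.
15. M. Veltman, Nucl. Phys. B **123** (1977) 89.
16. S. Bertolini and A. Sirlin, Phys. Lett. B **257** (1991) 179; E. Gates and J. Terning, Phys. Rev. Lett. **67** (1991) 1840.
17. G. Jungman, M. Kamionkowski and K. Griest, Phys. Rept. **267** (1996) 195.
18. LZ Collaboration, J. Aalbers et al., Phys. Rev. Lett. **135** (2025) 011802, arXiv:2410.17036.
19. J. Shao, A. Addazi, X. Wang, G. Fang and Y.-F. Cai, *Quantifying the impact of galactic dark matter halo models on LZ results*, arXiv:2611.29197.
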